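\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Camb}{\operatorname{Camb}}
\newcommand{\Hom}{\operatorname{Hom}^\bullet}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
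\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\inj}{\mathsf{I}}
\newcommand{\si}{\mathsf{S}}
\newcommand{\Top}{\mathsf{T}}
\newcommand{\Bot}{\mathsf{B}}

\begin{document}

\title{A derived equivalence for the Cambrian lattices of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapoton conjectured that the Cambrian lattices of a finite Weyl group are derived equivalent to the lattice of order ideals of its root poset.
We prove the conjecture in type $D_n$, for every $n$ and over every field.
It follows that the lattice of order ideals of the root poset of type $D_n$ is fractionally Calabi--Yau.
The proof treats both lattices as doubles and passes from one to the other by rotating a cycle of indices.
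Each step of the rotation is a categorical analogue of the gluing that Reading and Speyer used for the oriented cycle.
\end{abstract}

\maketitle

\section{Introduction}
A finite Weyl group $W$ with positive roots $\Phi^+$ gives rise to two kinds of lattices counted by the $W$-Catalan number.
For each Coxeter element $c$ there is the \newword{Cambrian lattice} $\Camb_c$, which is the weak order on the $c$-sortable elements \cite{sort_camb}.
There is also the distributive lattice $J(\Phi^+)$ of order ideals of the root poset.
Already in type $A_2$ they are not isomorphic.

Fix a field $\Bbbk$.
For a finite poset $L$, let $\Db(L)$ be the bounded derived category of functors from $L$ to finite-dimensional $\Bbbk$-vector spaces.
Chapoton conjectured that $\Db(\Camb_c)$ and $\Db(J(\Phi^+))$ are equivalent.
He also conjectured that they are \newword{fractionally Calabi--Yau}, meaning that a positive power of the Serre functor is isomorphic to a shift.
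See \cite{ChTam,ChCY}, and the discussions in \cite{Rognerud,Yildirim}.

Much is known about the Cambrian side.
Ladkani \cite{Ladkani} showed that the posets of cluster tilting objects for the various orientations of a simply laced Dynkin diagram are derived equivalent.
These posets are the Cambrian lattices \cite{IT}, so $\Db(\Camb_c)$ does not depend on $c$ in the simply laced case.
The fractional Calabi--Yau property was proved by Rognerud \cite{Rognerud} for the Tamari lattices and by Kleinau \cite{Kleinau} for all Cambrian lattices.
On the distributive side, the closest results concern order ideals of cominuscule posets \cite{Yildirim,Gottesman} and posets of intervals \cite{CLR}.
We know of no earlier result that connects the two sides for the series $D_n$.

Our view of type $D$ as a double comes from the work of Reading and Speyer \cite{cycle} on the oriented $n$-cycle, a quiver of cluster type $D_n$.
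They obtain the exchange graph as a \emph{double}: two halves are glued along the part that they share.
Their indices live on a cycle.
Two vertices that are glued have all but one of their labels in common, and the two remaining labels differ by one full period $\delta$ \cite[Section~7]{cycle}.
The gluing in our proof resembles theirs, but uses none of the theorems of \cite{cycle}.

In our setting, the two short legs of the diagram $D_n$ determine two integers $a$ and $b$ between $0$ and $m=n-1$.
Each of the two lattices is the union of the halves $a\ge b$ and $a\le b$, which meet where $a=b$.
The main difference between the lattices is the set of pairs $(a,b)$ at which a given root $e_i+e_j$ may be added.
We read the indices $1,\dots,m$ cyclically and let $a$ and $b$ range over a window $[z-m,z]$ that is one period long.
Each window carries a triangulated category.
Consecutive windows share all but one of their unit steps, and the two remaining steps differ by a period.
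We glue the two categories along their common part and find that they are complements of the same subcategory of a larger category.
They are therefore equivalent, by a mutation in the sense of Bondal and Kapranov \cite{BK}.
One full turn of the cycle leads from the Cambrian rule to the rule of the root poset.

Our main result is the following.

\begin{theorem}\label{main}
Let $W$ be of type $D_n$ and let $c$ be any Coxeter element.
Over any field, $\Db(\Camb_c)$ and $\Db(J(\Phi^+))$ are equivalent triangulated categories.
\end{theorem}

An equivalence commutes with Serre functors.
The Coxeter transformation of a poset is, up to sign, the action of the Serre functor on the Grothendieck group.
Thus Theorem~\ref{main} and Kleinau's theorem give the other half of Chapoton's conjecture in type $D$.

\begin{cor}
In type $D_n$, the lattice $J(\Phi^+)$ is fractionally Calabi--Yau, of the same dimension as $\Camb_c$.
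Its Coxeter transformation has finite order and is conjugate over $\mathbb Z$ to that of $\Camb_c$.
\end{cor}

We do not treat the exceptional types.

Sections~\ref{derived sec} and~\ref{ideals sec} collect facts about derived categories of posets.
Section~\ref{models sec} describes the two lattices and reduces Theorem~\ref{main} to a statement about their fibers over a common base.
Section~\ref{construction sec} constructs the category attached to each window.
Sections~\ref{psi sec} and~\ref{serre sec} compare consecutive windows, and Section~\ref{proof sec} finishes the proof.

\section{Derived categories of posets}\label{derived sec}
In this section we fix notation and prove four formal lemmas.
All posets are finite and all maps of posets preserve order.
We write $[m]=\set{1,\dots,m}$, and intervals such as $(e,z]$ are intervals of integers.
For maps of posets, $l\dashv f$ means that $l(y)\le x$ if and only if $y\le f(x)$.
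A map $f\colon L\to L'$ gives a pullback functor $f^*\colon\Db(L')\to\Db(L)$.

For $x\in L$, let $\pr_x$, $\inj_x$ and $\si_x$ be the constant representations $\Bbbk$ on $\set{y:y\ge x}$, on $\set{y:y\le x}$ and on $\set{x}$, extended by zero.
Each of these three families generates $\Db(L)$.
The category $\Db(L)$ has a Serre functor $\Se$, with $\Se\pr_x=\inj_x$.
On a product of posets, $\Se(F\boxtimes F')\cong\Se F\boxtimes\Se F'$.
Extension by zero from an upper or lower set is fully faithful.
For a lower set it is right adjoint to restriction.

Subcategories are always strictly full and triangulated.
We write $\Hom$ for the graded space of morphisms of all degrees.
For $\X\subseteq\A$, the orthogonals in $\A$ are
\[\X^\perp=\set{F\in\A:\Hom(\X,F)=0},\qquad {}^\perp\X=\set{F\in\A:\Hom(F,\X)=0}.\]
Call a subcategory of $\Db(L)$ \newword{exceptional} if it is generated by a possibly empty exceptional sequence.
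We use the following facts from \cite{Bondal,BK}.
If $\X\subseteq\A$ are exceptional, then $\A$ has its own Serre functor $\Se_\A$.
Moreover, $\A$ is generated by $\X$ together with either of its orthogonals, and either orthogonal determines $\X$.
So for exceptional $\X,\Y\subseteq\A$,
\begin{equation}\label{criterion}
\Se_\A\X=\Y\quad\text{if and only if}\quad\X^\perp={}^\perp\Y\text{ in }\A.
\end{equation}

\begin{lemma}\label{pullback}
Let $f\colon L\to L'$ be a surjection with a left or right adjoint.
Then $f^*$ is fully faithful.
Its image consists of those $F$ for which $F(x)\to F(y)$ is an isomorphism whenever $x\le y$ and $f(x)=f(y)$.
If $l\dashv f$, the image is generated by the objects $\pr_{l(y)}$, and its inclusion has right adjoint $(lf)^*$.
If $f\dashv r$, the image is generated by the objects $\inj_{r(y)}$, and its inclusion has left adjoint $(rf)^*$.
\end{lemma}
\begin{proof}
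Suppose $l\dashv f$; the other case is dual.
The inequalities $\id\le fl$ and $lf\le\id$ give the unit and counit of an adjunction $f^*\dashv l^*$ of exact functors, which passes to derived categories.
Since $f$ is surjective, $fl=\id$, so $f^*$ is fully faithful.
Its image consists of the $F$ for which the counit $(lf)^*F\to F$ is invertible.
This is the stated condition, because $lf(x)$ is the least element of the fiber containing $x$.
Finally, $f^*\pr_y=\pr_{l(y)}$.
\end{proof}

A \newword{collapse} of a poset $Q$ is a map $s\colon Q\to Q_0$ together with maps $\sigma_-,\sigma_+\colon Q_0\to Q$ such that $s\sigma_\pm=\id$ and $\sigma_-s\le\id\le\sigma_+s$.
Thus $\sigma_-$ selects the least element of each fiber and $\sigma_+$ selects the greatest.
A contravariant functor $H$ from a category of posets to posets is \newword{reversing} if $\varphi\le\varphi'$ implies $H(\varphi')\le H(\varphi)$.
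An example is the functor $J$ of order ideals, which acts on maps by taking preimages.

\begin{lemma}\label{twist}
For a collapse and a reversing functor $H$, there is an isomorphism of functors $\Se\circ H(\sigma_+)^*\cong H(\sigma_-)^*\circ\Se$.
\end{lemma}
\begin{proof}
Put $g=H(\sigma_-)$, $l=H(s)$ and $f=H(\sigma_+)$.
Then $gl=fl=\id$ and $lf\le\id\le lg$.
Hence $g\dashv l\dashv f$, and so $f^*\dashv l^*\dashv g^*$.
Writing $\vee$ for the graded dual, we have natural isomorphisms
\[\Hom(F,\Se f^*E)\cong\Hom(f^*E,F)^\vee\cong\Hom(E,l^*F)^\vee\cong\Hom(l^*F,\Se E),\]
and the last space is $\Hom(F,g^*\Se E)$.
\end{proof}

Let $\Lambda$ be a poset, and let $\D_x\subseteq\Db(L)$ be an exceptional subcategory for each $x\in\Lambda$.
For $F\in\Db(\Lambda\times L)$, let $F(x)$ be its restriction to $\set x\times L$.
Define
\[\Gamma(\Lambda;\D_x)=\set{F\in\Db(\Lambda\times L):F(x)\in\D_x\text{ for all }x\in\Lambda}.\]

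\begin{lemma}\label{families}
The subcategory $\Gamma(\Lambda;\D_x)$ is exceptional, and is generated by the objects $\si_x\boxtimes E$ with $E\in\D_x$.
If $\Theta\colon\Db(L)\to\Db(L')$ is a $\Bbbk$-linear triangle equivalence, then $\Gamma(\Lambda;\D_x)\simeq\Gamma(\Lambda;\Theta\D_x)$.
\end{lemma}
\begin{proof}
A linear extension of $\Lambda$ filters any $F$ with factors $\si_x\boxtimes F(x)$.
The $\si_x$ form an exceptional sequence, so the first assertion follows.
By Rickard's theorem \cite[Corollary~3.5]{Rickard} (see also \cite{ChenYe}), $\Theta$ agrees on isomorphism classes of objects with the derived tensor product by a two-sided tilting complex.
Tensoring with this complex is an equivalence $\Db(\Lambda\times L)\to\Db(\Lambda\times L')$ that commutes with $F\mapsto F(x)$.
\end{proof}

Suppose we are given posets $L_x$ for $x\in\Lambda$, and compatible maps $r_{xy}\colon L_y\to L_x$ for $x\le y$.
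We write $\int_\Lambda L_x$ for the set of pairs $(x,g)$ with $g\in L_x$.
It is ordered by setting $(x,g)\le(y,g')$ when $x\le y$ and $g\le r_{xy}(g')$.

\begin{lemma}\label{fibration}
Let $r_x\colon L\to L_x$ be surjections with left adjoints $l_x$, such that $r_x=r_{xy}r_y$ for $x\le y$.
Then $\Db(\int_\Lambda L_x)\simeq\Gamma(\Lambda;r_x^*\Db(L_x))$, by pullback along $(x,g)\mapsto(x,r_xg)$.
\end{lemma}
\begin{proof}
This surjection has the left adjoint $(x,g)\mapsto(x,l_xg)$.
Apply Lemma~\ref{pullback} to it and to each $r_x$.
\end{proof}

\section{Lattices of order ideals}\label{ideals sec}
Let $Q$ be a poset and let $\D=\Db(J(Q))$.
For $U\subseteq Q$, the restriction map $J(Q)\to J(U)$ is surjective and has both adjoints.
We write $\D[U]\simeq\Db(J(U))$ for the image of its pullback functor.
By Lemma~\ref{pullback}, $F\in\D[U]$ if and only if $F$ inverts every cover $\mu\subset\mu\cup\set w$ with $w\notin U$.
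In particular,
\[\D[U]\cap\D[U']=\D[U\cap U'].\]
The same lemma shows that $\D[U]$ is generated by the $\pr_\mu$ such that all maximal elements of $\mu$ lie in $U$.
Let $\lambda_U$ and $\rho_U$ be the left and right adjoints of the inclusion $\D[U]\subseteq\D$.
They are pullbacks along self-maps of $J(Q)$.
So they also act on $\Db(\Lambda\times J(Q))$, where they are the adjoints of the inclusion of $\Gamma(\Lambda;\D[U])$.

\begin{lemma}\label{between}
Let $U,U'\subseteq Q$.
\begin{enumerate}
\item Suppose that whenever $w\le w'$ with $w\in U$ and $w'\in U'$, some element of $U\cap U'$ lies in $[w,w']$.
Then $\lambda_U\D[U']\subseteq\D[U\cap U']$.
\item Suppose that whenever $w'\le w$ with $w\in U$ and $w'\in U'$, some element of $U\cap U'$ lies in $[w',w]$.
Then $\rho_U\D[U']\subseteq\D[U\cap U']$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\lambda_U\pr_\mu=\pr_\nu$, where $\nu$ is the ideal generated by $\mu\cap U$.
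If $\mu$ is generated by elements of $U'$, the hypothesis of (1) implies that $\nu$ is generated by elements of $U\cap U'$.
This proves (1), and (2) is dual.
\end{proof}

\section{The two lattices in type $D$}\label{models sec}
In this section, we put the two lattices over a common base.
Set $m=n-1$.
The positive roots are $e_i\pm e_j$ for $1\le i<j\le n$.
The simple roots are $e_1-e_2,\dots,e_m-e_n$ and $e_m+e_n$.
By Ladkani's theorem, we may take $c$ to be the product of the simple reflections in this order.

For a nonempty chain $V$, let $G(V)$ be the set of triples $(A,B,\mu)$ of the following kind, ordered by inclusion.
The sets $A$ and $B$ are initial segments of $V$, possibly empty.
The set $\mu$ is an ideal of $\set{(i,j)\in V^2:i\le j}$ in the componentwise order.
For $i\le j$, we require
\begin{equation}\label{G rules}
(i,j)\in\mu\implies i\in A\cap B,\qquad (i,j)\in (A\times B)\cup(B\times A)\implies(i,j)\in\mu.
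\end{equation}
In particular, $(i,i)\in\mu$ if and only if $i\in A\cap B$.
So the diagonal carries no information, and $\mu$ is an ideal if and only if its off-diagonal part is an ideal of $\set{(i,j):i<j}$.

A \newword{chain functor} is a reversing functor from nonempty chains to lattices, whose maps preserve meets and the greatest element.
Intersections and preimages preserve \eqref{G rules}, so $G$ is a chain functor.

Given a chain functor $H$, define
\[(\Top H)(V)=\int_{K\in J(V)}H(K\cup\set\top),\qquad(\Bot H)(V)=\int_{K\in J(V)}H(\set\bot\cup K).\]
Here $\top$ is a new greatest element, $\bot$ is a new least element, and the transition maps $r$ are induced by inclusions.
A map $\varphi\colon V\to V'$ acts by $(K,g)\mapsto(\varphi^{-1}K,H(\varphi_K)g)$, where $\varphi_K$ is the restriction of $\varphi$, extended so as to fix the new element.

Both $\Top H$ and $\Bot H$ are chain functors.
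Indeed, for $K\subseteq K'$, the meet of $(K,g)$ and $(K',g')$ is $(K,g\wedge rg')$, and the action of $\varphi$ preserves such meets and the greatest element.
If $\varphi\le\varphi'$, then $\varphi'^{-1}K\subseteq\varphi^{-1}K$, and $\varphi_K\le\varphi'_K$ on the smaller domain.
This gives the reversing property.

\begin{proposition}\label{camb model}
The lattice $\Camb_c$ is isomorphic to $(\Top^{m-1}G)([1])$.
\end{proposition}
\begin{proof}
The skew-symmetric form $\omega_c$ of \cite{typefree} is given by $\omega_c(e_i,e_j)=1$ for $i<j\le m$ and $\omega_c(e_n,\cdot)=0$.
The $c$-sortable elements are the $c$-aligned elements \cite[Theorem~4.3]{typefree}, and inversion sets are the closed and co-closed subsets of $\Phi^+$ \cite{Papi}.
In the simply laced case, these results identify $\Camb_c$ with the inclusion order on the sets $I\subseteq\Phi^+$ that satisfy
\begin{equation}\label{aligned}
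\alpha+\beta\in I\implies\alpha\in I,\qquad\alpha,\beta\in I\implies\alpha+\beta\in I,
\end{equation}
whenever $\alpha,\beta,\alpha+\beta\in\Phi^+$ and $\omega_c(\alpha,\beta)>0$.
With $i,j,k\in[m]$ and $i<j$, these pairs $(\alpha,\beta)$ are:
\begin{enumerate}
\item $(e_i-e_j,\ e_j-e_k)$ with $j<k$;
\item $(e_i-e_j,\ e_j\pm e_n)$;
\item $(e_i\pm e_n,\ e_j\mp e_n)$;
\item $(e_i-e_j,\ e_j+e_k)$ with $k\ne i,j$.
\end{enumerate}

For $j\in[m]$, put $K_j=\set{i<j:e_i-e_j\in I}$ and $V_j=K_j\cup\set j$.
For the pairs (1), condition \eqref{aligned} says that $K_k\cap[j]\subseteq V_j$ for $j<k$, with equality if $j\in K_k$.
This implies that each $K_{j+1}$ is an initial segment of $V_j$.
Conversely, if each $K_{j+1}$ is an initial segment of $V_j$, then by induction on $k$ so is each $K_k\cap[j]$, and the condition holds.

Assume this, and put $V=V_m$.
Then $i\in V$ if and only if $i\in K_j$ for all $j>i$.
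For $j\in V$, we have $K_j=V\cap[j-1]$.
Put $A=\set{i:e_i-e_n\in I}$ and $B=\set{i:e_i+e_n\in I}$.
Let $\mu$ be the set of $(i,j)$ with $i<j\le m$ and $e_i+e_j\in I$.

For the pairs (2), condition \eqref{aligned} says that $A$ and $B$ are initial segments of $V$.
For the pairs (3), it is \eqref{G rules} for $i<j$.
Given these, the first implication for the pairs (4) says that both entries of each element of $\mu$ lie in $V$.
The second then says that $\mu$ is an ideal of $\set{(i,j)\in V^2:i<j}$.
Thus $I$ amounts to a sequence $K_2,\dots,K_m$ together with an element of $G(V_m)$.
Inclusion of the sets $I$ is the order of $(\Top^{m-1}G)([1])$.
\end{proof}

Let $\Lambda$ be the lattice of ideals of the root poset $\set{e_i-e_j:i<j\le m}$ of type $A_{m-1}$.
For $x\in\Lambda$, let $h(x)=1+|\set{i:e_i-e_m\in x}|$.
We form $\int_\Lambda G([h(x)])$ using the maps induced by the inclusions $[h]\subseteq[h']$.

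\begin{proposition}\label{dyck}
There is an equivalence $\Db(\Camb_c)\simeq\Db\bigl(\int_\Lambda G([h(x)])\bigr)$.
\end{proposition}
\begin{proof}
For $j\in[m]$, put $M_j=(\Top^{j-1}\Bot^{m-j}G)([1])$, so that $M_m\cong\Camb_c$.
We claim that $\Db(M_j)\simeq\Db(M_{j-1})$ for $j\ge2$.
Let $H=\Bot^{m-j}G$, and let $\Lambda'$ be the poset of sequences $(K_2,\dots,K_j)$ from the previous proof.
Then
\[M_j=\int_{\Lambda'}H(K_j\cup\set j),\qquad M_{j-1}\cong\int_{\Lambda'}H(\set1\cup(K_j+1)).\]
Both chains that appear here are subsets of $[j]$.
The restriction maps from $H([j])$ are surjective, because inclusions of nonempty chains have retractions.
They have left adjoints, because they preserve all meets.
So Lemma~\ref{fibration} describes $\Db(M_j)$ and $\Db(M_{j-1})$ by two families of subcategories of $\Db(H([j]))$.

Rounding up to $K_j\cup\set j$ is a collapse of $[j]$.
The greatest elements of its fibers form $K_j\cup\set j$, and the least elements form $\set1\cup(K_j+1)$.
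By Lemma~\ref{twist}, the Serre functor of $\Db(H([j]))$ carries the first family to the second.
Lemma~\ref{families} now proves the claim.

In $M_1$, each index $j$ is adjoined at the bottom of the chain $K_j$.
So $K_j=[j-k_j,j-1]$, where $k_1=0$ and $0\le k_{j+1}\le k_j+1$.
These sequences encode the ideals $x\in\Lambda$, and the last chain has $k_m+1=h(x)$ elements.
Thus $M_1\cong\int_\Lambda G([h(x)])$.
\end{proof}

\begin{remark}
If $G$ is replaced by a point, the posets $M_j$ interpolate between the Tamari lattice and $\Lambda$, in the manner of Chenevi\`ere's alt-Tamari posets \cite{Cheneviere}.
The work specific to type $D$ begins after Proposition~\ref{dyck}.
\end{remark}

We now describe $J(\Phi^+)$.
From now on, we fix
\[Q=\set{(i,j):1\le i<j\le m},\qquad\D=\Db(J(Q)),\]
where $Q$ has the componentwise order.
We specify subsets of $Q$ by conditions on $i$ and $j$, as in $\D[j\le h]$.
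Whenever a pair $(a,b)$ is under discussion, we write
\[p=\min(a,b),\qquad q=\max(a,b).\]
For $h\in[m]$, let $R_h$ be the poset of triples $(a,b,\mu)$, ordered componentwise, such that $a,b\in[0,h]$ and $\mu$ is an ideal of $Q$ contained in $\set{j\le p}$.
For $h\le h'$, the restriction $R_{h'}\to R_h$ sends $(a,b,\mu)$ to $(\min(a,h),\min(b,h),\mu\cap\set{j\le h})$.

\begin{proposition}\label{root model}
The lattice $J(\Phi^+)$ is isomorphic to $\int_\Lambda R_{h(x)}$.
\end{proposition}
\begin{proof}
Put $u_i=e_{n-i}$ for $i\in[m]$.
The roots $u_j-u_i$ form an ideal of $\Phi^+$ of type $A_{m-1}$.
For $x\in\Lambda$ and $j\ge2$, we have $u_j-u_1\in x$ if and only if $j\le h(x)$.
The remaining covers in $\Phi^+$ are as follows.
For $j\ge2$, the root $u_j\pm e_n$ covers $u_{j-1}\pm e_n$ and $u_j-u_1$, and it is covered by $u_1+u_j$.
The roots $u_i+u_j$ form a copy of $Q$.
So an ideal of $\Phi^+$ consists of some $x\in\Lambda$, the first $a$ roots $u_j-e_n$, the first $b$ roots $u_j+e_n$, and an ideal $\mu$ of $Q$, subject only to $(a,b,\mu)\in R_{h(x)}$.
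\end{proof}

The rest of the paper is devoted to the following comparison of fibers, from which we deduce Theorem~\ref{main} in Section~\ref{proof sec}.

\begin{theorem}\label{fiber thm}
There is a $\Bbbk$-linear triangle equivalence $\Db(G([m]))\to\Db(R_m)$ that, for every $h\in[m]$, carries the pullback of $\Db(G([h]))$ onto the pullback of $\Db(R_h)$.
\end{theorem}

\section{Constructing a category for each window}\label{construction sec}
In this section, we construct categories $\A^m,\A^{m-1},\dots,\A^0$ that lead from $\Db(G([m]))$ to $\Db(R_m)$.
The case $m=2$ shows the mechanism.

Let $C=[-m,m]$ and $C_z=[-m,z]$.
For $a<m$, the object $\si_a\in\Db(C)$ is the cone of $\pr_{a+1}\to\pr_a$.
Its image under $\Se$ is the cone of $\inj_{a+1}\to\inj_a$, so
\begin{equation}\label{translate}
\Se\si_a\cong\si_{a+1}[1].
\end{equation}

\begin{example}
Let $m=2$.
Both $G([2])$ and $R_2$ are obtained from a $3\times3$ grid by replacing one point with a two-element chain.
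In $G([2])$ this point is the center, and in $R_2$ it is the top.
Place the first grid on $[0,2]^2$ and the second on $[-1,1]^2$.
The two posets then agree over $[0,1]^2$, and in both of them the doubled point is $(1,1)$.
By \eqref{translate}, the Serre functor of $\Db(C^2)$ carries the objects supported on the second grid to those supported on the first.
By \eqref{criterion}, these two subcategories have a common orthogonal.
We will see that it remains a common orthogonal after $(1,1)$ is doubled.
\end{example}

For $0\le z\le m$, put $\E^z=\D[j>z]$, and let $\Se_z$ be its Serre functor.
We define exceptional subcategories $\E^z_p\subseteq\E^z$ for all integers $p\le z$.
For $0\le p\le z$, put
\[\E^z_p=\D[\,j>z,\ i\notin(p,z]\,].\]
For $p<0$, use downward induction on $z$:
\begin{equation}\label{recursion}
\E^m_p=0,\qquad\E^{z-1}_p=\Se_z^{-1}\E^z_{p+1}.
\end{equation}

\begin{lemma}\label{columns}
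For $0\le p<z$, we have $\Se_z^{-1}\E^z_{p+1}=\D[\,j>z,\ i\notin(p,z-1]\,]$.
For each $z$, the categories $\E^z_p$ increase with $p$, and they are zero for $p<z-m$.
\end{lemma}
\begin{proof}
Collapse the poset $\set{j>z}$ by identifying, for each $j$, the pairs $(i,j)$ with $p<i\le z$.
The least elements of the fibers are the pairs with $i\notin(p+1,z]$.
The greatest are the pairs with $i\notin(p,z-1]$.
Lemma~\ref{twist} gives the formula.
For $p=0$, the formula reads $\Se_z^{-1}\E^z_1=\E^{z-1}_0$.
The remaining assertions follow from this and \eqref{recursion} by induction.
\end{proof}

For $0\le p\le q\le m$, let $Q_{pq}$ be the rectangle $\set{i\le p,\ j>q}\subseteq Q$.
Define
\[\A^z=\Gamma(C^2;\D^z_{ab}),\qquad\text{where}\qquad
\D^z_{ab}=\begin{cases}
\D[Q_{pq}\cup\set{i>z}]&\text{if }0\le p\text{ and }q\le z,\\
\E^z_p&\text{if }p<0\text{ and }q\le z,\\
0&\text{if }q>z.
\end{cases}\]
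Objects of $\A^z$ are supported on the window $[z-m,z]^2$.
By the definitions and Lemma~\ref{columns},
\begin{equation}\label{intersections}
\D^z_{ab}\cap\E^z=\E^z_p\ \text{ if }q\le z,\qquad\D^{z-1}_{ab}\cap\E^z=\Se_z^{-1}\E^z_{p+1}\ \text{ if }q\le z-1.
\end{equation}

We must also follow the subcategories that appear in Theorem~\ref{fiber thm}.
Fix $d$ with $0\le d<m$, and put $e=z-d$.
For $F\in\Db(C_e^2\times J(Q))$, define $\ext F\in\Db(C^2\times J(Q))$ by pulling $F$ back along the retraction
\[C_z^2\to C_e^2,\qquad(a,b)\mapsto(\min(a,e),\min(b,e)),\]
and then extending by zero.
The functor $\ext$ is fully faithful.
Put
\[\X^z_d=\ext\ \Gamma\bigl(C_e^2;\ \D^z_{ab}\cap\D[\,j\notin(e,z]\,]\bigr).\]
When $q=e$, the fiber in this formula is $\E^z_p$.
Since $\E^z_p$ increases with $p$, it follows from \eqref{intersections} that $\X^z_d\subseteq\A^z$.
For $z<m$, we also put
\[\Y^z_d=\Gamma\bigl(C_e^2;\ \D^z_{ab}\cap\D[\,j\notin(e+1,z+1]\,]\bigr),\]
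regarded as a subcategory of $\A^z$ through extension by zero.
All of these subcategories are exceptional, and $\X^z_0=\Y^z_0=\A^z$.

\begin{proposition}\label{start}
There is an equivalence $\Db(G([m]))\to\A^m$ that carries the pullback of $\Db(G([m-d]))$ onto $\X^m_d$ for every $d$.
\end{proposition}
\begin{proof}
Write $A=[a]$ and $B=[b]$, and discard the diagonal.
Then $G([m])$ consists of the triples $(a,b,\mu)$ with $\mu\in J(Q)$ and
\[\set{i\le p,\ j\le q}\subseteq\mu\subseteq\set{i\le p}.\]
Define $\pi_m\colon[0,m]^2\times J(Q)\to G([m])$ in two steps.
First intersect $\mu$ with $\set{i\le p}$, and then take the union with $\set{i\le p,\ j\le q}$.
Regard each step as a surjection onto its image.
The inclusion of the image is a left adjoint for the first step and a right adjoint for the second.
By Lemma~\ref{pullback}, $\pi_m^*$ is fully faithful with image $\Gamma([0,m]^2;\D[Q_{pq}])$.
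Extension by zero identifies this image with $\A^m$.

Let $h=m-d$.
The composite of $\pi_m$ with the restriction to $G([h])$ is
\[(a,b,\mu)\mapsto\pi_h(\min(a,h),\min(b,h),\mu\cap\set{j\le h}).\]
So the description of the image of $\pi_h^*$ gives the assertion about $\X^m_d$.
\end{proof}

The next two propositions are proved in Sections~\ref{psi sec} and~\ref{serre sec}, respectively.

\begin{proposition}\label{glue}
For $z\in[m]$, there is an equivalence $\Psi\colon\A^z\to\A^{z-1}$ such that $\Psi\X^z_d=\Y^{z-1}_d$ for every $d$.
\end{proposition}

\begin{proposition}\label{serre}
For $0\le z<m$, the Serre functor of $\A^z$ carries $\X^z_d$ onto $\Y^z_d$ for every $d$.
\end{proposition}

\section{The equivalence $\Psi$}\label{psi sec}
In this section, we glue $\A^z$ to $\A^{z-1}$ and prove Proposition~\ref{glue}.
Fix $z\in[m]$, and continue to write $e=z-d$.
Note that $\Y^{z-1}_d$ consists of the objects of $\A^{z-1}$ that are supported on $C_{e-1}^2$ and have values in $\D[\,j\notin(e,z]\,]$.
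Put
\[\CC=\Gamma(C^2;\E^z),\qquad\PP_d=\X^z_d\cap\CC,\qquad\PP'_d=\Y^{z-1}_d\cap\CC,\]
and abbreviate $\PP=\PP_0=\A^z\cap\CC$ and $\PP'=\PP'_0=\A^{z-1}\cap\CC$.
Let
\[\Z_d=\Gamma\bigl([0,e-1]^2;\ \D[Q_{pq}\cap\set{j\notin(e,z]}]\bigr),\]
extended by zero to $C^2$.
This category is contained in both $\X^z_d$ and $\Y^{z-1}_d$.

\begin{lemma}\label{generate}
The category $\X^z_d$ is generated by $\PP_d$ and $\Z_d$.
The category $\Y^{z-1}_d$ is generated by $\PP'_d$ and $\Z_d$.
\end{lemma}
\begin{proof}
Suppose that the maximal elements of an ideal $\mu$ lie in $Q_{pq}\cup\set{i\ge z}$.
If one of them has $i\ge z$, it is strictly above every pair with $j\le z$, and so $\pr_\mu\in\E^z$.
Otherwise, $\pr_\mu\in\D[Q_{pq}]$.

By Lemma~\ref{families}, $\X^z_d$ is generated by objects $\ext(\si_{(a,b)}\boxtimes E)$ with $q\le e$.
If $p<0$ or $q=e$, then $E\in\E^z$, and the object is in $\PP_d$.
In the remaining cases, $\ext$ acts on the object as extension by zero, and we may take $E=\pr_\mu$ as above.
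The object is then in $\PP_d$ or in $\Z_d$.
The same argument applies to the generators $\si_{(a,b)}\boxtimes E$ of $\Y^{z-1}_d$.
\end{proof}

\begin{lemma}\label{complement}
The orthogonals $(\PP')^\perp$ and ${}^\perp\PP$ in $\CC$ are the same subcategory $\K$.
Moreover, $\Hom(\A^{z-1},\K)=0$ and $\Hom(\K,\A^z)=0$.
\end{lemma}
\begin{proof}
The category $\CC$ is the derived category of the product $C^2\times J(\set{j>z})$.
By \eqref{translate}, its Serre functor sends $\si_{(a,b)}\boxtimes E$ to a shift of $\si_{(a+1,b+1)}\boxtimes\Se_zE$ when $q<m$.
By \eqref{intersections}, and since $\E^z_{-m}=0$, it carries the generators of $\PP'$ onto those of $\PP$, up to shift.
Now \eqref{criterion} gives the first assertion.

Let $U=\set{j>z}$.
Since $\K\subseteq\CC$, the other assertions will follow by adjunction once we show that $\lambda_U\A^{z-1}\subseteq\PP'$ and $\rho_U\A^z\subseteq\PP$.
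These inclusions can be checked at each $(a,b)$.
For $p<0$ there is nothing to check, because the fibers already lie in $\E^z$.

Let $p\ge0$.
Since $U$ is an upper set, Lemma~\ref{between}(1) applies to every $U'$, and this gives the first inclusion.
For the second, we check the hypothesis of Lemma~\ref{between}(2) for $U'=Q_{pq}\cup\set{i>z}$ with $q\le z$.
Let $w'=(i,j)\in U'$ lie below $w\in U$.
If $j>z$, then $w'$ itself is in $U\cap U'$.
If $j\le z$, then $i\le p$, and $(i,z+1)$ is an element of $U\cap U'$ between $w'$ and $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{glue}]
Let $\B$ be the subcategory generated by $\CC$ and $\Z_0$.
The category $\CC$ is generated by $\K$ together with either $\PP$ or $\PP'$.
So by Lemma~\ref{generate} with $d=0$, the category $\B$ is generated by $\K$ together with either $\A^z$ or $\A^{z-1}$.
By Lemma~\ref{complement}, these are two semiorthogonal decompositions of $\B$.
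Hence both $\A^z$ and $\A^{z-1}$ map by equivalences to the Verdier quotient $\B/\K$.
Let $\Psi\colon\A^z\to\A^{z-1}$ be the resulting equivalence.
It is the restriction to $\A^z$ of the right adjoint of the inclusion $\A^{z-1}\subseteq\B$.
Thus
\begin{equation}\label{psi hom}
\Hom(F',\Psi F)\cong\Hom(F',F)\qquad\text{for }F'\in\A^{z-1}\text{ and }F\in\A^z.
\end{equation}
Furthermore, $\Psi$ fixes the objects of $\Z_0$ and carries $\PP$ onto $\PP'$.

By Lemma~\ref{generate}, it remains to show that $\Psi\PP_d=\PP'_d$.
Both are exceptional subcategories of $\PP'$, so it is enough to compare their left orthogonals in $\PP'$.
The category $\PP'_d$ consists of the objects of $\PP'$ supported on the lower set $C_{e-1}^2$.
Therefore ${}^\perp\PP'_d$ consists of the objects of $\PP'$ that vanish on $C_{e-1}^2$.

On the other hand, $\PP_d=\ext\Gamma(C_e^2;\E^z_p)$.
Because $\E^z_p$ increases with $p$, the generators $\si_{(a,b)}\boxtimes E$ of $\Gamma(C_e^2;\E^z_p)$ may be replaced by the objects $\pr_{(a,b)}\boxtimes E$.
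So $\PP_d$ is generated by the objects
\[N_a\boxtimes N_b\boxtimes E,\qquad -m<a,b\le e,\quad E\in\E^z_p,\]
where $N_a\in\Db(C)$ is the constant representation on $[a,z]$.
Now $N_a$ is the kernel of the surjection $\inj_z\to\inj_{a-1}$, and every $F'\in\PP'$ vanishes at the points of $C^2$ that have a coordinate equal to $z$.
Hence
\[\Hom(F',N_a\boxtimes N_b\boxtimes E)\cong\Hom(F'(a-1,b-1),E)[-2].\]
By \eqref{intersections}, one allowed choice of $E$ is $\Se_zF'(a-1,b-1)$.
So the right side is zero for all $E\in\E^z_p$ if and only if $F'(a-1,b-1)=0$.
By \eqref{psi hom}, the category ${}^\perp(\Psi\PP_d)$ also consists of the objects of $\PP'$ that vanish on $C_{e-1}^2$.
\end{proof}

\section{Proof that $\Se\X^z_d=\Y^z_d$}\label{serre sec}
We now prove Proposition~\ref{serre}.
Fix $z<m$ and $d$, and put $e=z-d$.
Consider the subposets
\[U=\set{i\notin(e,z]},\qquad U_+=U\cap\set{j\notin(e,z]},\qquad U_-=U\cap\set{j\notin(e+1,z+1]}.\]
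For $(a,b)\in C_e^2$, we have $\D^z_{ab}\subseteq\D[U]$.
So the fibers that define $\X^z_d$ and $\Y^z_d$ are $\D^z_{ab}\cap\D[U_+]$ and $\D^z_{ab}\cap\D[U_-]$, respectively.
Abbreviate $\rho=\rho_{U_+}$ and $\lambda=\lambda_{U_-}$.

\begin{lemma}\label{kernels}
For $E\in\D[U]$, we have $\rho E=0$ if and only if $\lambda E=0$.
\end{lemma}
\begin{proof}
The elements of $U$ with $e<j\le z+1$ form the rectangle $[1,e]\times[e+1,z+1]$, which is empty if $e\le0$.
Collapse $U$ by identifying the elements of this rectangle that have the same first coordinate.
The greatest elements of the fibers form $U_+$, and the least elements form $U_-$.
By Lemma~\ref{twist} and \eqref{criterion}, we have $\D[U_+]^\perp={}^\perp\D[U_-]$ in $\D[U]$.
\end{proof}

\begin{lemma}\label{preserve}
For $(a,b)\in C_e^2$, both $\rho$ and $\lambda$ map $\D^z_{ab}$ into itself.
\end{lemma}
\begin{proof}
If $p<0$, then $\D^z_{ab}\subseteq\D[i>z]\subseteq\D[U_+\cap U_-]$, and both functors fix its objects.
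Let $p\ge0$.
We check the hypotheses of Lemma~\ref{between} for $U'=Q_{pq}\cup\set{i>z}$.
Let $w'=(i,j)\in U'$.

Suppose that $w'\le w\in U_+$ and $w'\notin U_+$.
Then $e<j\le z$ and $i\le p$, and the second coordinate of $w$ is at least $z+1$.
So $(i,z+1)$ lies in $U'\cap U_+$, between $w'$ and $w$.

Suppose that $w'\ge w\in U_-$ and $w'\notin U_-$.
Then $e+1<j\le z+1$ and $i\le p$, and the second coordinate of $w$ is at most $e+1$.
Since $q\le e$, the pair $(i,e+1)$ lies in $U'\cap U_-$, between $w$ and $w'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{serre}]
Write $\X^z_d=\ext\X$.
Let $F\in\A^z$, and let $F_e$ be its restriction to $C_e^2$.
All objects of $\A^z$ are supported on $C_z^2$, and the inclusion $C_e^2\to C_z^2$ is left adjoint to the retraction.
So for $X\in\X$ and $Y\in\Y^z_d$,
\begin{align*}
\Hom(\ext X,F)&\cong\Hom(X,F_e)\cong\Hom(X,\rho F_e),\\
\Hom(F,Y)&\cong\Hom(F_e,Y)\cong\Hom(\lambda F_e,Y).
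\end{align*}
By Lemma~\ref{preserve}, we have $\rho F_e\in\X$ and $\lambda F_e\in\Y^z_d$.
Thus $F\in(\X^z_d)^\perp$ if and only if $\rho F_e=0$, and $F\in{}^\perp\Y^z_d$ if and only if $\lambda F_e=0$.
These two conditions are equivalent by Lemma~\ref{kernels}, applied at each $(a,b)$.
Now apply \eqref{criterion}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof sec}
It remains to recognize the last category $\A^0$.
Its fibers $\E^0_p\subseteq\E^0=\D$ were defined by the recursion \eqref{recursion}, which involves a different Serre functor at each step.
We show that the combined effect is a single power of the Serre functor of $\D$.

\begin{lemma}\label{last flag}
For $-m\le p\le0$, we have $\Se^{m-1}\E^0_p=\D[j\le m+p]$.
\end{lemma}
\begin{proof}
For $t\in[m]$, let $Q_t=\set{(i,j):1\le i<j\le t}$ and $\T_t=\Db(J(Q_t))$.
In this proof, $\Se$ denotes the Serre functor of whichever $\T_t$ it is applied to.

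The map $(i,j)\mapsto(i,j-1)$ identifies $Q_{t+1}$ with the poset of weakly increasing pairs in $[t]$.
So for $u\in[t]$, the embedding $[t-1]\to[t]$ that misses $u$ induces an embedding $Q_t\to Q_{t+1}$.
Let $\iota_u\colon\T_t\to\T_{t+1}$ be the pullback along the corresponding restriction of ideals.
For $u=1$ the embedding is $(i,j)\mapsto(i+1,j+1)$, and for $u=t$ it is the inclusion.
For $u<t$, identifying $u$ with $u+1$ gives a collapse of $[t]$, and hence of $Q_{t+1}$.
Its section $\sigma_+$ misses $u$, and its section $\sigma_-$ misses $u+1$.
Lemma~\ref{twist} gives $\Se\iota_u\cong\iota_{u+1}\Se$, and therefore
\begin{equation}\label{iota}
\Se^{t-1}\iota_1\cong\iota_t\Se^{t-1}.
\end{equation}

Let $z=m-t$.
Identify $\E^z_0=\D[i>z]$ with $\T_t$ by subtracting $z$ from both coordinates.
We prove by induction on $t$ that
\[\Se^{t-1}\E^z_p=\T_t[j\le t+p]\qquad\text{for }-t\le p\le0.\]
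This is clear for $p=0$.
For $t=1$, both sides are the derived category of a point.

Assume the formula for some $t<m$, and let $-t-1\le p<0$.
The collapse in the proof of Lemma~\ref{columns} that identifies all $i\le z$ has quotient $Q_{t+1}$.
Its two sections identify $\E^z_1$ and $\E^{z-1}_0$ with $\T_{t+1}$.
By Lemma~\ref{twist}, these identifications turn the functor $\Se_z^{-1}\colon\E^z_1\to\E^{z-1}_0$ into $\Se^{-1}$.
They turn the inclusion $\E^z_0\subseteq\E^z_1$ into $\iota_1$.
So \eqref{recursion} reads $\E^{z-1}_p=\Se^{-1}\iota_1\E^z_{p+1}$.
By \eqref{iota} and the induction hypothesis,
\[\Se^t\E^{z-1}_p=\iota_t\Se^{t-1}\E^z_{p+1}=\T_{t+1}[j\le t+1+p].\]
The case $t=m$ is the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fiber thm}]
By Propositions~\ref{glue} and~\ref{serre}, the equivalence $\Se_{\A^{z-1}}^{-1}\Psi\colon\A^z\to\A^{z-1}$ carries $\X^z_d$ onto $\X^{z-1}_d$ for every $d$.
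Compose the equivalence of Proposition~\ref{start} with these equivalences for $z=m,\dots,1$.
We obtain an equivalence $\Db(G([m]))\to\A^0$ that carries the pullback of $\Db(G([m-d]))$ onto
\[\X^0_d=\ext\Gamma(C_{-d}^2;\E^0_p).\]

Now apply $\Se^{m-1}$ in the factor $\D$, and add $m$ to both $a$ and $b$.
The first operation commutes with $\ext$.
By Lemma~\ref{last flag}, the category $\A^0$ becomes $\Gamma([0,m]^2;\D[j\le p])$, which is $\Db(R_m)$ by Lemma~\ref{fibration}.
For $h=m-d$, the subcategory $\X^0_d$ becomes the pullback of $\Gamma([0,h]^2;\D[j\le p])\simeq\Db(R_h)$ along the retraction $[0,m]^2\to[0,h]^2$.
This is the pullback of $\Db(R_h)$ along the restriction $R_m\to R_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal G_h\subseteq\Db(G([m]))$ and $\mathcal R_h\subseteq\Db(R_m)$ be the pullbacks of $\Db(G([h]))$ and $\Db(R_h)$.
The restriction maps that define them are surjective and have left adjoints.
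By Propositions~\ref{dyck} and~\ref{root model} and Lemma~\ref{fibration},
\[\Db(\Camb_c)\simeq\Gamma(\Lambda;\mathcal G_{h(x)}),\qquad\Db(J(\Phi^+))\simeq\Gamma(\Lambda;\mathcal R_{h(x)}).\]
The equivalence of Theorem~\ref{fiber thm} carries $\mathcal G_h$ onto $\mathcal R_h$ for every $h$.
By Lemma~\ref{families}, the two categories on the right are equivalent.
\end{proof}

\end{document}
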